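\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\mcal}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[A short proof of the de la Bret\`eche--Browning bound]
{A short proof of the de la Bret\`eche--Browning bound for sums over values of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Bret\`eche and Browning bounded the average of a sub-multiplicative
function over the values of a binary form, uniformly in the coefficients of
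the form. We give a short, self-contained proof of their theorem, which does
not use Nair's theorem and needs nothing about primes beyond the estimates of
Mertens.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is an upper bound for sums of arithmetic functions
over the values of a binary form. Given a constant $A$ and a function
$B=B(\ve)$, let $\mcal{M}(A,B)$ be the set of $h:\N\rightarrow\R_{\geq 0}$
such that $h(mn)\leq h(m)h(n)$ for coprime $m,n$, and such that
$$
h(p^k)\leq A^k,\qquad h(n)\leq B(\ve)n^\ve
$$
for every prime $p$, all $k,n\in\N$ and all $\ve>0$. Let $F\in\Z[x_1,x_2]$ be
a form of degree $d\geq 1$ with $\disc(F)\neq 0$. We write it as
\begin{equation}\label{shape}
F(x_1,x_2)=x_1^{d_1}x_2^{d_2}G(x_1,x_2),
\end{equation}
where $d_1,d_2\in\{0,1\}$ and $G(1,0)G(0,1)\neq 0$. The sum to be estimated is
$$
S(X_1,X_2;h,F):=\sum_{1\leq n_1\leq X_1}\sum_{1\leq n_2\leq X_2}h(|F(n_1,n_2)|),
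$$
from which any zeros of $F$ are omitted. For the divisor function $\tau$,
asymptotic formulae were found by Greaves \cite{greaves} for irreducible cubic
forms and by Daniel \cite{daniel} for irreducible quartic forms. De la
Bret\`eche and Browning \cite[Theorem~1]{BB} obtained an upper bound that holds
in every degree and is uniform in $F$. Our purpose is to prove it more simply.

Some notation is needed for the statement. Let $\|F\|$ be the largest absolute
value of a coefficient of $F$, and call $F$ primitive if no prime divides all
its coefficients. For a prime $p$ put
$$
\rho_G^*(p):=\frac{1}{p-1}\#\big\{\n\in\F_p^2\setminus\{\mathbf 0\}:G(\n)=0\big\}.
$$
This counts the zeros of $G$ in $\mathbb{P}^1(\F_p)$, and so is at most $d$
when $F$ is primitive. Put also
$$
\psi(n):=\prod_{p\mid n}\Big(1+\frac1p\Big),\qquad
\Delta_F:=\psi\big(\disc(F)\big).
$$
As in \cite{BB}, dependence on $d$ is permitted in all constants and is not
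always displayed.

\begin{thm}[de la Bret\`eche and Browning]\label{main}
Suppose that $h\in\mcal{M}(A,B)$, that $0<\delta<1$, and that the form $F$ in
\eqref{shape} is primitive. There are positive constants $c=c(A,B,d)$ and
$C=C(d)$ for which
$$
S(X_1,X_2;h,F)\ll_{A,B,\delta}\Delta_F^c\,X_1X_2E
$$
whenever $X_1,X_2>0$ satisfy
$\min\{X_1,X_2\}\geq C\max\{X_1,X_2\}^{\delta d}\|F\|^\delta$. Here
$$
E:=\prod_{d<p\leq\min\{X_1,X_2\}}\Big(1+\frac{\rho_G^*(p)(h(p)-1)}{p}\Big)
\prod_{i=1,2}\prod_{p\leq X_i}\Big(1+\frac{d_i(h(p)-1)}{p}\Big).
$$
\end{thm}

The exponent is written $c(A,B)$ in \cite{BB}, the degree being suppressed.
Its dependence on $d$ cannot be removed. To see this, take $d\geq 2$, a
square-free integer $Q$, the form $F=x_1^d+Q^dx_2^d$ and the function
$h(m)=\prod_{p\mid Q}(v_p(m)+1)\leq\tau(m)$, where $v_p$ is the $p$-adic
valuation. Then $E\leq\psi(Q)$ and $\Delta_F\ll\psi(Q)$. Since
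$p^d\mid F(n_1,n_2)$ when $p\mid\gcd(n_1,Q)$, we have
$S(X,X;h,F)\geq X^2\prod_{p\mid Q}(1+d/p)\gg X^2\psi(Q)^d$ for all multiples
$X$ of $Q$. This forces $c\geq d-1$.

The proof in \cite{BB} fixes one variable, removes the fixed prime divisors of
the resulting polynomial by an inductive change of variables, and then makes
two appeals to the one-variable theorem of Nair \cite{nair}, in the form given
by Nair and Tenenbaum \cite{NT}. Henriot \cite{henriot} has since determined
how the one-variable bound depends on the discriminant. Refinements and
extensions of Theorem~\ref{main} are due to de la Bret\`eche and Tenenbaum
\cite{BT1,BT2} and to Browning and Sofos \cite{BS}, and Chan, Koymans, Pagano
and Sofos \cite{CKPS} treat general equidistributed sequences. Behind this body
of work is a method of Erd\H{o}s \cite{erdos}, developed by Wolke \cite{wolke}
and Shiu \cite{shiu}. One cuts each integer where the product of its smallest
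prime factors passes a threshold, and then applies a sieve and Rankin's trick.
As usually carried out, the method sorts the integers into four classes, with
separate arguments for large prime powers and for very smooth divisors. In
\cite{CKPS}, for instance, the four cases rest on ten preparatory lemmas.

We too use the cut of Erd\H{o}s, a sieve and Rankin's trick. Our contribution
is an arrangement of them in which most of the work disappears. It has three
features.
\begin{enumerate}
\item We sieve the two-dimensional box directly, prescribing the exact
valuation of $F(n_1,n_2)$ at each small prime. The sieve returns the product of
the local densities, however small these may be. Fixed prime divisors therefore
need no attention, and no correction factors arise.
\item The prime power at which the cut falls is one more condition in the same
sieve, and a single choice of Rankin exponent, \eqref{sigma} below, serves
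wherever the cut falls. Large prime powers and very smooth divisors then cease
to be exceptional.
\item Each sum over smooth divisors is completed at once to an Euler product,
so no lemmas comparing such sums are required. The discriminant enters only at
the end, when this product is compared with $E$.
\end{enumerate}

The tools are classical, and are proved in full in \S\ref{pre}.
Lemma~\ref{sieve} is Selberg's sieve for moduli that need not be prime (compare
\cite{gallagher,selberg}), combined with the familiar first moment bound for its
denominator. The first part of Lemma~\ref{density} is the analogue for forms of
a bound of Stewart \cite{stewart}. Both Stewart's bound and the densities of
exact valuations were used in this setting by Henriot \cite{henriot}. The only
analytic facts that we quote are Mertens' estimates
\begin{equation}\label{mertens}
\sum_{p\leq x}\frac{\log p}{p}=\log x+O(1),\qquad
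\sum_{p\leq x}\frac1p=\log\log x+O(1)\qquad(x\geq 2).
\end{equation}

\section{Preliminaries}\label{pre}

Let $\mcal{R}$ be the set of $\n=(n_1,n_2)\in\Z^2$ with $1\leq n_i\leq X_i$,
and suppose that
$$
Y:=\min\{X_1,X_2\}\geq 2.
$$
A function $\Phi$ on $\Z^2$ has period $r$ if $\Phi(\n)$ depends only on $\n$
modulo $r$, and we then write $\mean{\Phi}$ for its mean value. By the Chinese
remainder theorem, $\mean{\Phi\Psi}=\mean{\Phi}\mean{\Psi}$ when $\Phi$ and
$\Psi$ have coprime periods. A residue class modulo $r$ contains
$(X_1/r+O(1))(X_2/r+O(1))$ points of $\mcal{R}$. Hence, if $\Phi$ has period
$r\leq Y$, then
\begin{equation}\label{periodic}
\sum_{\n\in\mcal{R}}\Phi(\n)
=X_1X_2\Big(\mean{\Phi}+O\Big(\frac rY\mean{|\Phi|}\Big)\Big).
\end{equation}
Our first lemma says that, for the purpose of upper bounds, congruence
conditions may be treated as independent far beyond this range.

\begin{lem}\label{sieve}
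Let $r_1,\ldots,r_s\geq 2$ be pairwise coprime, and let $\Omega_i\subseteq\Z^2$
be a union of residue classes modulo $r_i$, of density $\theta_i$. If
\begin{equation}\label{budget}
\sum_{i=1}^s(1-\theta_i)\log r_i\leq\frac16\log Y,
\end{equation}
then the number $N$ of points of $\mcal{R}$ lying in every $\Omega_i$ satisfies
$N\ll X_1X_2\theta_1\cdots\theta_s$, with an absolute implied constant.
\end{lem}

\begin{proof}
We may suppose that each $\theta_i$ is positive. Put
$\phi_i=\theta_i^{-1}\mathbf{1}_{\Omega_i}-1$ and $\kappa_i=\theta_i^{-1}-1$.
Then $\mean{\phi_i}=0$, $\mean{\phi_i^2}=\kappa_i$, and $\phi_i=\kappa_i$ on
$\Omega_i$. For $I\subseteq\{1,\ldots,s\}$, let $r_I,\phi_I,\kappa_I$ be the
corresponding products over $i\in I$. Let $\mcal{I}$ be the family of those $I$
with $r_I\leq Y^{1/3}$. The integers $r_I$ are distinct, so
$\#\mcal{I}\leq Y^{1/3}$.

At each point counted by $N$, the function $\sum_{I\in\mcal{I}}\phi_I$ takes
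the value $K:=\sum_{I\in\mcal{I}}\kappa_I$. For $I,J\in\mcal{I}$, the product
$\phi_I\phi_J$ has period $r_Ir_J\leq Y^{2/3}$. Its mean is $\kappa_I$ if $I=J$
and $0$ otherwise, and
$\mean{|\phi_I\phi_J|}\leq\mean{\phi_I^2+\phi_J^2}=\kappa_I+\kappa_J$. Thus
\eqref{periodic} gives
$$
K^2N\leq\sum_{\n\in\mcal{R}}\Big(\sum_{I\in\mcal{I}}\phi_I(\n)\Big)^2
=X_1X_2\big(K+O(Y^{-1/3}K\,\#\mcal{I})\big)\ll X_1X_2K.
$$

Now form a random set $I$ by including each $i$ independently with probability
$1-\theta_i$. The probability that $I\in\mcal{I}$ is
$$
\sum_{J\in\mcal{I}}\prod_{i\in J}(1-\theta_i)\prod_{i\notin J}\theta_i
=K\theta_1\cdots\theta_s.
$$
The expectation of $\log r_I$ is the left hand side of \eqref{budget}, so this
probability is at least $1/2$ by Markov's inequality. Hence
$K^{-1}\leq 2\theta_1\cdots\theta_s$, and the lemma follows.
\end{proof}

From now on $h$ and $F$ are as in Theorem~\ref{main}. Let $g(r)$ be the density
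of the set of $\n\in\Z^2$ with $r\mid F(\n)$.

\begin{lem}\label{density}
For every prime $p$ and every $k\geq 1$ we have
$g(p^k)\leq dp^{-\lceil k/d\rceil}$. If $p\nmid\disc(F)$, then also
$g(p^2)\leq(d+1)p^{-2}$.
\end{lem}

\begin{proof}
Extend $v_p$ to $\overline{\Q}_p$. As $F$ is primitive, Gauss's lemma gives
$F=L_1\cdots L_d$ over $\overline{\Q}_p$, where $L_i=\alpha_ix_1+\beta_ix_2$ and
$\min\{v_p(\alpha_i),v_p(\beta_i)\}=0$. For $t>0$, the $\n\in\Z^2$ with
$v_p(L_i(\n))\geq t$ have density at most $p^{-\lceil t\rceil}$. Indeed, if
$\alpha_i$ is a unit, say, then $n_2$ determines $n_1$ modulo
$p^{\lceil t\rceil}$. The first bound follows, since $p^k\mid F(\n)$ implies
that $v_p(L_i(\n))\geq k/d$ for some $i$.

If $p$ does not divide
$\disc(F)=\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2$, then each of these
determinants is a unit. Unless $p$ divides both $n_1$ and $n_2$, at most one
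$L_i(\n)$ can then have positive valuation. So $p^2\mid F(\n)$ implies that
$\n\in p\Z^2$ or that $v_p(L_i(\n))\geq 2$ for some $i$, which gives the second
bound.
\end{proof}

Let $\theta_p(k):=g(p^k)-g(p^{k+1})$ be the density of the $\n$ with
$v_p(F(\n))=k$. By Lemma~\ref{density} we have $\sum_{k\geq 0}\theta_p(k)=1$ and
$\sum_{k\geq 1}\theta_p(k)=g(p)\leq d/p$. The local factor of our problem at
$p$ is $1+\gamma_p$, where
\begin{equation}\label{gamma}
\gamma_p:=\sum_{k\geq 1}\big(h(p^k)-1\big)\theta_p(k)\geq-\frac dp.
\end{equation}
The last lemma contains what we need to know about it.

\begin{lem}\label{local}
For $0\leq\sigma\leq 1/(4d)$ we have
\begin{equation}\label{moment}
\sum_{k\geq 1}k\big(1+h(p^k)\big)g(p^k)p^{k\sigma}\ll_{A,B}p^{4d\sigma-1}.
\end{equation}
Furthermore,
\begin{equation}\label{gamma2}
\gamma_p=\frac{(\rho_G^*(p)+d_1+d_2)(h(p)-1)}{p}+
\begin{cases}
O_{A,B}(p^{-2})&\text{if $p\nmid\disc(F)$},\\
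O_{A,B}(p^{-1})&\text{if $p\mid\disc(F)$}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The terms of \eqref{moment} with $k\leq 4d$ are $O_A(p^{4d\sigma-1})$, because
$h(p^k)\leq A^k$ and $g(p^k)\leq d/p$. For the others we use
$k(1+h(p^k))\ll_B p^{k/(4d)}$ and $g(p^k)\leq dp^{-k/d}$. They contribute
\begin{equation}\label{tail}
\ll_B\sum_{k>4d}p^{-k/(2d)}\ll p^{-2}.
\end{equation}
This proves \eqref{moment}. Taking $\sigma=0$ gives $\gamma_p\ll_{A,B}1/p$, and
with it the second case of \eqref{gamma2}.

Suppose that $p\nmid\disc(F)$. By \eqref{tail} and Lemma~\ref{density},
$$
\gamma_p-(h(p)-1)g(p)=\sum_{k\geq 2}\big(h(p^k)-h(p)\big)\theta_p(k)
\ll_{A,B}g(p^2)+p^{-2}\ll p^{-2}.
$$
As $F$ has no repeated factor modulo $p$, it has $\rho_G^*(p)+d_1+d_2$ zeros in
$\mathbb{P}^1(\F_p)$. Thus $p^2g(p)=1+(p-1)(\rho_G^*(p)+d_1+d_2)$, and the
first case follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

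In this section implied constants may depend on $A,B,d$ and $\delta$, and we
assume, as we may, that $A\geq 2$. The letters $p$ and $q$ denote primes. Write
$S=S(X_1,X_2;h,F)$ and $Y=\min\{X_1,X_2\}$. If $Y<1$ the sum is empty, and
otherwise the hypothesis gives $Y\geq C$. Put
$$
z:=Y^{1/(36d)},\qquad u:=36d/\delta.
$$
We choose $C=C(d)\geq d+1$ so large that $z\geq 2$ and
$\sum_{p<z}(\log p)/p\leq 2\log z$. For $\n\in\mcal{R}$ we have
$$
|F(\n)|\leq(d+1)\|F\|\max\{X_1,X_2\}^d\leq Y^{1/\delta}=z^u.
$$
The main step is to show that
\begin{equation}\label{goal}
S\ll X_1X_2P,\qquad\text{where}\quad P:=\exp\Big(\sum_{p\leq Y}\gamma_p\Big).
\end{equation}

We begin with a pointwise bound for $h(m)$ when $1\leq m\leq z^u$. Let $H$ be
the multiplicative function with $H(p^k)=h(p^k)$ for $k\geq 1$, so that
$h(ab)\leq H(a)h(b)$ for coprime $a,b$. For $y\geq 2$ define
$m_y:=\prod_{p<y}p^{v_p(m)}$ and
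\begin{equation}\label{sigma}
\sigma(y):=\min\Big\{\frac1{4d},\frac{2u\log A}{\log y}\Big\}\asymp\frac1{\log y}.
\end{equation}
The cofactor $b=m/m_y$ is at most $z^u$, and has at most $u\log z/\log y$ prime
factors, counted with multiplicity. The two growth conditions on $h$ therefore
give
$$
h(b)\ll b^{1/(8du)}\leq z^{1/(8d)},\qquad
h(b)\leq H(b)h(1)\ll z^{u\log A/\log y}.
$$
Using the better of these, we obtain
\begin{equation}\label{rough}
h(m)\ll H(m_y)z^{\sigma(y)/2}.
\end{equation}
If $m_z\leq z$, we take $y=z$ and get $h(m)\ll H(m_z)$. If $m_z>z$, we multiply
the prime factors of $m$ together in non-decreasing order, with multiplicity,
until the product first exceeds $z$. This product is $m_qq^k$ for some prime
$q<z$ and some $k\geq 1$, and it satisfies $m_q\leq z<m_qq^k\leq z^2$. Taking
$y=q$ in \eqref{rough} then gives
$$
h(m)\ll z^{-\sigma(q)/2}H(m_q)(m_qq^k)^{\sigma(q)}.
$$
On summing over the values $m=|F(\n)|$, we find that
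\begin{equation}\label{split}
S\ll T(z,1)+\sum_{q<z}z^{-\sigma(q)/2}
\sum_{\substack{k\geq 1\\ q^k\leq z^2}}q^{k\sigma(q)}\,T(q,q^k).
\end{equation}
Here
$$
T(y,r):=\sum_{\substack{a\leq z\\ p\mid a\Rightarrow p<y}}H(a)a^{\sigma(y)}N(a;y,r),
$$
and $N(a;y,r)$ is the number of $\n\in\mcal{R}$ such that $r\mid F(\n)$ and
$v_p(F(\n))=v_p(a)$ for every $p<y$.

We next estimate $T(y,r)$, assuming that $2\leq y\leq z$ and that $r\leq z^2$
has no prime factor below $y$. The conditions defining $N(a;y,r)$ have pairwise
coprime moduli, namely $p^{v_p(a)+1}$ for $p<y$, together with $r$ if $r>1$. The
moduli with $p\mid a$ have product at most $a^2$, while for $p\nmid a$ the
condition at $p$ fails with density $g(p)\leq d/p$. The left hand side of
\eqref{budget} is therefore at most
$$
\log(a^2r)+d\sum_{p<z}\frac{\log p}{p}\leq(4+2d)\log z\leq\frac16\log Y.
$$
Lemma~\ref{sieve} now yields
$N(a;y,r)\ll X_1X_2\,g(r)\prod_{p<y}\theta_p(v_p(a))$. Writing
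$\sigma=\sigma(y)$ and dropping the restriction $a\leq z$, we deduce that
$$
T(y,r)\ll X_1X_2\,g(r)\prod_{p<y}\sum_{k\geq 0}H(p^k)p^{k\sigma}\theta_p(k).
$$
We have $p^{k\sigma}-1\leq k\sigma p^{k\sigma}\log p$, and $p^\sigma\ll 1$ for
$p\leq y$. So by \eqref{moment} the factor at $p$ equals
$$
1+\gamma_p+\sum_{k\geq 1}h(p^k)(p^{k\sigma}-1)\theta_p(k)
\leq\exp\Big(\gamma_p+O\Big(\frac{\sigma\log p}{p}\Big)\Big).
$$
The error terms sum to $O(\sigma\log y)=O(1)$ over $p<y$. Using \eqref{gamma}
and \eqref{mertens} to restore the primes $y\leq p\leq Y$, we conclude that
\begin{equation}\label{T}
T(y,r)\ll X_1X_2\,g(r)\exp\Big(\sum_{p<y}\gamma_p\Big)
\ll X_1X_2P\,g(r)\Big(\frac{\log z}{\log y}\Big)^d.
\end{equation}

We insert \eqref{T} into \eqref{split}. By \eqref{moment} we have
$\sum_{k\geq 1}g(q^k)q^{k\sigma(q)}\ll 1/q$. By \eqref{sigma} and the
inequality $e^{-x}\ll x^{-d-1}$ for $x>0$, we have
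$z^{-\sigma(q)/2}\ll(\log q/\log z)^{d+1}$. Hence
$$
S\ll X_1X_2P\Big(1+\frac1{\log z}\sum_{q<z}\frac{\log q}{q}\Big)\ll X_1X_2P,
$$
which is \eqref{goal}.

It remains to compare $P$ with $E$. Each factor of $E$ at a prime $p$ has the
form $1+t$, with $t\geq-d/(d+1)$ and $t\ll 1/p$, so its logarithm is
$t+O(p^{-2})$. Since $\max\{X_1,X_2\}\leq Y^{1/\delta}$, the primes $p>Y$
contribute $O(1)$ to $\log E$, by \eqref{mertens}. Adding terms for the primes
$p\leq d$ also costs only $O(1)$, and so
$$
\log E=\sum_{p\leq Y}\frac{(\rho_G^*(p)+d_1+d_2)(h(p)-1)}{p}+O(1).
$$
The constants in \eqref{gamma2} do not involve $\delta$. Thus there is a
positive constant $c=c(A,B,d)$ such that
$$
\log P\leq\log E+\frac c2\sum_{p\mid\disc(F)}\frac1p+O(1)
\leq\log E+c\log\Delta_F+O(1).
$$
Together with \eqref{goal}, this proves Theorem~\ref{main}. \qed

\end{document}
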